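\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{\Large\textbf{A Stable Electromagnetic Origin for Planck Mass and Dark Energy with a Massive Photon}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ar{\i}k and Kat{\i}rc{\i} proposed that the electric potential of the universe gives the Planck mass and that a photon mass drives the late acceleration. We show that the photon of their model is exactly massless, and that the same obstruction occurs on any de Sitter background with constant potential. One additional term, with no new field, removes it. The resulting theory has no bare Planck mass or cosmological constant. It has a de Sitter attractor on which the physical photon mass obeys a sharp bound, $m_\gamma\le\sqrt{3/2\omega}\,H\,[1+O(\omega^{-1/2})]$, with equality when the bare mass vanishes. We give an exact solution with matter and prove that every expanding flat universe with matter and radiation reaches the attractor. The energy of perturbations of the attractor is positive at every wavelength. Finally we prove that the attractor is nonlinearly stable, without any symmetry assumption.
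\end{abstract}

\noindent PACS number(s): 98.80.-k, 04.50.Kd, 95.36.+x, 14.70.Bh, 04.20.Ex

\section{Introduction}

Distant supernovae show that the cosmic expansion accelerates \cite{sn}. A cosmological constant describes this well, but it does not connect the rate of expansion to any other part of physics. It is therefore natural to ask whether the electromagnetic field could be responsible \cite{maroto}. Ar{\i}k and Kat{\i}rc{\i} \cite{AK} identified the scalar of Jordan-Brans-Dicke (JBD) theory with the norm of the photon field. The potential $A_0$ then supplies the Planck mass, and a mass parameter $m$ produces a de Sitter era with $H\simeq\sqrt{2\omega/3}\,m$. They argued that the photon has a mass close to $m$. Perturbations were not studied.

Much has been learned since about timelike vector condensates. Generalized Proca theories have self-accelerating solutions \cite{tasinato,gp}, but the transverse modes become massless on the de Sitter solution \cite{tasinato}. A coupling $A^2R$ adds a scalar mode and brings a mode of zero propagation speed \cite{DH}. A related obstruction for bumblebee models is given in \cite{nogo}. De Felice et al.\ \cite{DEHN} recently lifted the zero speed with a term $(\nabla\cdot A)^2$ and found a linearly stable de Sitter point. Their action contains a bare Planck mass and a cosmological constant, and their $A_0$ is constant, which we will see excludes a photon mass.

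Two older ideas are used below. Dirac \cite{dirac} noticed that fixing the norm of $A_\mu$ turns the Lagrange multiplier into charged dust. This dust can have negative energy \cite{bluhm}, and a conformal version appears in \cite{barvinsky}. Donnelly and Jacobson \cite{DJ} coupled a scalar to the expansion of a unit aether. Blas and Sibiryakov \cite{BS} obtained self-acceleration from such a coupling, and its effect on spin-1 modes was studied in \cite{SB}. A similar cross term occurs in Stueckelberg cosmology \cite{stueck}. In these works the scalar is a separate field. Here it is the norm of the photon field, and the Maxwell term corresponds to aether couplings $c_1=-c_3=4\omega$, $c_2=c_4=0$, far outside the range treated in \cite{BS}.

Nonlinear stability is known for power law inflation \cite{ringstrom}, for power law inflation with a source-free Maxwell field \cite{LI}, and for neutral dust with a cosmological constant \cite{HS}. These theorems do not cover a theory in which the vector field carries its own charged dust.

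In this paper we add a coupling of the type of \cite{DJ,BS} to the action of \cite{AK}. To our knowledge, the result is the first model in which one vector field generates the whole Planck mass, drives the acceleration, and has massive transverse modes on a ghost-free and nonlinearly stable de Sitter solution. The nonlinear theorem also covers the original model.

Section 2 introduces the model, solves it with and without matter, and computes the photon mass. It then treats linear and nonlinear perturbations. Section 3 summarizes the results and their limits.

\section{The Model}

We use the signature $(+---)$ and the action
\begin{equation}
S=\int d^4x\sqrt{-g}\Big[-\frac{\varphi^2}{8\omega}R+\frac12(\nabla\varphi)^2-\frac14F^2+\frac{\ell}{2}(A^2-\varphi^2)-\frac12m^2\varphi^2-\kappa A^\mu\nabla_\mu\varphi\Big]+S_M .
\label{action}
\end{equation}
The multiplier $\ell$ imposes $\varphi=\sqrt{A^2}$, so the reduced Planck mass is given by $M_p^2=A^2/4\omega$. Matter is neutral and minimally coupled. For $\kappa=0$ this is the action of \cite{AK}, with $\ell=\lambda^2-m^2$ in terms of the multiplier $\lambda\neq0$ used there. All other terms are homogeneous of degree two in $A_\mu$ once the constraint is used. Up to a divergence, the $\kappa$ term is the only one-derivative term with this property. We assume throughout that
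\[
\omega>0,\qquad \kappa\ge0,\qquad m^2\ge0,\qquad \kappa^2+m^2>0 .
\]

The variations with respect to the metric, $A_\mu$ and $\varphi$ give
\begin{gather}
\frac{1}{4\omega}\big(G_{\mu\nu}+g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu\big)\varphi^2=T^M_{\mu\nu}+T^{em}_{\mu\nu}+\partial_\mu\varphi\partial_\nu\varphi+\ell A_\mu A_\nu-2\kappa A_{(\mu}\partial_{\nu)}\varphi\nonumber\\
\hspace{4cm}-g_{\mu\nu}\Big[\tfrac12(\nabla\varphi)^2-\kappa A\cdot\nabla\varphi-\tfrac12m^2\varphi^2\Big],\label{einstein}\\
\nabla^\nu F_{\nu\mu}+\ell A_\mu-\kappa\nabla_\mu\varphi=0,\label{maxwell}\\
\Box\varphi+\Big(\frac{R}{4\omega}+\ell+m^2\Big)\varphi-\kappa\nabla\cdot A=0.\label{scalar}
\end{gather}
Consider a flat Friedmann-Robertson-Walker (FRW) metric with $A=\varphi(t)dt$, and define
\[
H=\frac{\dot a}{a},\quad B=\frac{\dot\varphi}{\varphi},\quad h=H+B,\quad Z=1+\frac{3}{2\omega},\quad s=\sqrt{1+\frac{2\omega}{3}} .
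\]
Eq.~\eqref{maxwell} gives $\ell=\kappa B$. The other equations become
\begin{gather}
3h^2=(2\omega+3)B^2+2\omega m^2+4\omega\rho/\varphi^2,\label{fried}\\
-2\dot B-(4+2\omega)B^2-4HB-2\dot H-3H^2+2\omega m^2+4\omega\kappa B=4\omega p/\varphi^2,\label{press}\\
2\omega(\dot B+B^2+3HB)-3\dot H-6H^2+2\omega m^2-6\omega\kappa H=0,\label{phieq}
\end{gather}
where $\rho$ and $p$ belong to matter. It is convenient to introduce
\[
Y=ZB-\kappa,\qquad D=h-2\omega Y=H-2(\omega+1)B+2\omega\kappa .
\]
Subtracting \eqref{phieq} from \eqref{press}, and then eliminating $\dot H$ between them with the help of \eqref{fried}, we find the equivalent pair
\begin{align}
\frac{d}{dt}(a^3\varphi^2D)&=4\omega a^3p,\label{Deq}\\
\frac{d}{dt}(a^3\varphi^2Y)&=a^3\big[\varphi^2(m^2+\kappa B)+\rho-3p\big].\label{Yeq}
\end{align}
Eq.~\eqref{Yeq} can also be written as
\begin{equation}
Z\dot B=-3hY+ZB^2+m^2+\frac{\rho-3p}{\varphi^2}=\frac{3hD}{2\omega}-\frac{\rho+3p}{\varphi^2}.
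\label{Beq}
\end{equation}

\subsection{Vacuum Solution}

For $\rho=p=0$ and constant $H$ and $B$, an expanding solution must have $D=0$. This condition turns \eqref{fried} into
\begin{equation}
Q(B)\equiv(3\omega+4)B^2-6\omega\kappa B+\frac{6\omega^2\kappa^2-\omega m^2}{2\omega+3}=\frac{\rho}{Z\varphi^2}.
\label{Q}
\end{equation}
The roots of $Q$ are $(3\omega\kappa\pm\Gamma)/(3\omega+4)$, where
\[
\Gamma^2=\frac{\omega\,[3\omega\kappa^2+(3\omega+4)m^2]}{2\omega+3}.
\]
Only the larger root has $h>0$. The dark energy solution is therefore
\begin{equation}
H_\infty=\frac{2(\omega+1)\Gamma-2\omega\kappa}{3\omega+4},\qquad B_\infty=\frac{\Gamma+3\omega\kappa}{3\omega+4}.
\label{dS}
\end{equation}
Here $H_\infty>0$, because \eqref{fried} gives $h\ge sB>B$. At $\kappa=0$ we recover the solution of \cite{AK}. For large $\omega$ we have $H_\infty^2\simeq\frac23\omega(\kappa^2+m^2)$, so the universe accelerates even when $m=0$.

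\subsection{Matter Dominated Solution}

For $p=0$, Eq.~\eqref{Deq} shows that $D=0$ is preserved in time. Eqs.~\eqref{Beq} and \eqref{Q} then reduce to $\dot B=-Q(B)$. Its solution is $B=(\Gamma\coth\Gamma t+3\omega\kappa)/(3\omega+4)$, and integration gives
\begin{equation}
a\propto\Big[e^{-2\omega\kappa t}\sinh^{2(\omega+1)}\Gamma t\Big]^{\frac{1}{3\omega+4}},\qquad
A_0\propto\Big[e^{3\omega\kappa t}\sinh\Gamma t\Big]^{\frac{1}{3\omega+4}}.
\label{dust}
\end{equation}
Since $a^3\varphi^2\propto\sinh^2\Gamma t$ and $Q\propto\sinh^{-2}\Gamma t$, we have $\rho\propto a^{-3}$ as required. This solution is exact for all values of the parameters. For $\omega\to\infty$ at fixed $\Gamma$ it becomes the $\Lambda$CDM law $a\propto\sinh^{2/3}(3H_\infty t/2)$.

\subsection{Solutions with Radiation}

Now take any mixture of matter and radiation, so that $\rho>0$ and $0\le p\le\rho/3$, and let $H>0$ initially. Write $r=\rho/\varphi^2$. By \eqref{fried}, $|h|>|B|$, so $h$ and $H$ stay positive. Matter conservation gives $\dot r\le-2hr$, and hence $h\le s|B|+\mathrm{const}$. Since $s<2\omega+3$, the last form of \eqref{Beq} shows that $|B|$ decreases whenever it is large. Thus the solution exists for all later times, with $B$ and $h$ bounded.

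Suppose that $Y\le0$ forever. All terms in the middle expression of \eqref{Beq} are then non-negative, and they are integrable because $B$ is bounded. This forces $m=0$ and $B\to0$. Then $Y\to-\kappa<0$, and so $\int h\,dt<\infty$. But $|\dot r/r|\le10h$, so $r$ stays away from zero. By \eqref{fried} so does $h$, which is a contradiction. Therefore $Y$ becomes positive. From then on $B>0$, and \eqref{Yeq} keeps $Y$ positive.

It follows that $h$ is bounded below by $\max(\kappa/Z,\sqrt{2\omega/3}\,|m|)>0$, so $r$ decays exponentially. So does $D$, by \eqref{Deq} and $3H+2B\ge2h$. Now eliminate $h$ from $D$ using \eqref{fried}. Up to $O(\sqrt r)$, $D$ is a function of $B$ with slope at most $s-2\omega-3<0$, and it vanishes at $B_\infty$. We conclude that \emph{every such universe converges exponentially to \eqref{dS}, and the condition $Y>0$, once satisfied, is never lost}. On the solution \eqref{dust}, $Y=h/2\omega$ is positive from the beginning.

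\subsection{Photon Mass}

Let $A_i^T$ be a transverse perturbation with wave number $k$. The background has $F=0$ and $A_i=0$, so metric perturbations do not enter the spatial components of \eqref{maxwell}. We obtain the Proca equation
\begin{equation}
\ddot A^T_i+H\dot A^T_i+\Big(\frac{k^2}{a^2}+m_\gamma^2\Big)A^T_i=0,\qquad m_\gamma^2=\ell=\kappa B .
\label{mass}
\end{equation}
Thus for $\kappa=0$ the photon is massless on every FRW solution. The value $-R/4\omega-m^2$ found in \cite{AK} omits the contribution $-\Box\varphi/\varphi$ from the kinetic term of $\varphi=\sqrt{A^2}$. By \eqref{scalar} the two cancel exactly.

There is also a general obstruction, which is a de Sitter form of the Goldstone argument of \cite{BK}. Suppose that a generally covariant theory of $g_{\mu\nu}$ and $A_\mu$ has the solution $a=e^{Ht}$, $A=A_0dt$, with constant $A_0\ne0$. For every constant $\mathbf b$ the vector
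\[
(\mathbf b\cdot\mathbf x)\,\partial_t+\Big[H\big(\tfrac12\mathbf x^2b^i-(\mathbf b\cdot\mathbf x)x^i\big)-\frac{e^{-2Ht}}{2H}b^i\Big]\partial_i
\]
is a Killing vector, and the Lie derivative of $A$ along it is $A_0b_idx^i$. Hence $\delta g_{\mu\nu}=0$, $\delta A_i=\mathrm{const}$ solves the linearized equations, and the equation for homogeneous $\delta A_i$ has no mass term. This applies to the de Sitter points of \cite{tasinato,gp,DEHN}. In such theories a massive photon on de Sitter space requires a changing $A_0$.

For $\kappa>0$ our solution has $m_\gamma^2=\kappa B_\infty>0$. Put $x=B_\infty/(H_\infty+B_\infty)$ and eliminate $\kappa$ using $D=0$. This gives
\[
\frac{m_\gamma^2}{H_\infty^2}=\frac{x\,[(2\omega+3)x-1]}{2\omega(1-x)^2},\qquad \frac1{2\omega+3}\le x\le\frac1s .
\]
The lower limit on $x$ is $\kappa\ge0$, and the upper limit is \eqref{fried} with $m^2\ge0$. The function is increasing on this interval, so
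\begin{equation}
0\le\frac{m_\gamma^2}{H_\infty^2}\le\frac{s(3s-1)}{2\omega(s-1)^2}=\frac{3}{2\omega}\big[1+O(\omega^{-1/2})\big].
\label{bound}
\end{equation}
The model of \cite{AK} is the lower endpoint. The upper endpoint is reached exactly when $m=0$. In that case $H_\infty\simeq\sqrt{2\omega/3}\,m_\gamma$, and the dark energy density is approximately $m_\gamma^2A_0^2/2$. The relation sought in \cite{AK} thus holds for the physical mass, with the same number of parameters and no tachyonic term.

The mass is also tied to the variation of $G\propto A_0^{-2}$. Whenever $Y>0$ we have $m_\gamma<\sqrt Z\,|\dot G/2G|$. Lunar laser ranging gives $|\dot G/G|\lesssim3\times10^{-14}\,\mathrm{yr}^{-1}$ \cite{llr}. If the local value of $G$ follows the cosmological one, then $m_\gamma\lesssim3\times10^{-37}$ eV, and the case $m=0$ requires $\omega\gtrsim2\times10^7$.

\subsection{Energy of the Perturbations}

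The added term does not affect gravitational waves, which travel at the speed of light with the positive kinetic coefficient $M_p^2$. The transverse photons obey \eqref{mass}. For the scalar modes we choose $\delta\varphi=0$, lapse $1+\alpha$, shift $\partial_i\beta$, spatial metric $a^2e^{2\zeta}\delta_{ij}$ and $A_i=\partial_i\psi$. Matter is an irrotational fluid with velocity potential $v$ and sound speed $c_M>0$.

The constraint fixes the normal component of $A$ to be $\sqrt{\varphi^2+|\mathbf A|^2}$. The $\kappa$ term is therefore independent of lapse and shift, and it contributes $-\frac12ak^2\kappa B\psi^2$. The Maxwell term contributes $\frac12ak^2(\dot\psi-\varphi\alpha)^2$. Adding the standard JBD terms \cite{kyy} and the fluid terms, and using the background equations, we have
\begin{align*}
L={}&a^3M_p^2\Big[-3(\dot\zeta-h\alpha)^2+\frac{k^2}{a^2}\big(\zeta^2+2\alpha\zeta-2\beta(\dot\zeta-h\alpha)\big)\Big]+\frac{a^3}{2}Z\varphi^2B^2\alpha^2\\
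&+\frac{ak^2}{2}\big[(\dot\psi-\varphi\alpha)^2-m_\gamma^2\psi^2\big]+a^3(\rho+p)\Big[\frac{(\hat v-\alpha)^2}{2c_M^2}+3\zeta\hat v-\frac{k^2}{a^2}\Big(\frac{v^2}{2}+\beta v\Big)\Big],
\end{align*}
where $\hat v=\dot v-3Hc_M^2v$. The shift imposes $h\alpha=\dot\zeta+2\omega(\rho+p)v/\varphi^2$. We integrate the term $\zeta\dot\zeta$ by parts and use $\dot h=BD-2\omega(\rho+p)/\varphi^2$, which follows from \eqref{Deq} and \eqref{Beq}. The result is
\begin{align}
L={}&\frac{a^3}{2}\Big[Z\varphi^2B^2\alpha^2+\frac{\rho+p}{c_M^2}(\hat v-\alpha)^2+\frac{k^2}{a^2}(\dot\psi-\varphi\alpha)^2\Big]\nonumber\\
&-\frac{ak^2}{2}\Big[m_\gamma^2\psi^2+\frac{\varphi^2BY}{h^2}\zeta^2+(\rho+p)\Big(v-\frac\zeta h\Big)^2\Big]+\dots
\label{L2}
\end{align}
The omitted terms are independent of $k$, at most linear in time derivatives, and absent in vacuum.

Let $\kappa>0$ and $Y>0$. Then \emph{the kinetic and gradient forms in \eqref{L2} are both positive definite for every $k\neq0$}. By Section 2.3 this remains true through the radiation, matter and dark energy eras. In vacuum $\alpha=\dot\zeta/h$, and the quadratic Hamiltonian is a sum of positive squares.

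At large $k$ one vacuum mode has $\psi\simeq\varphi\zeta/h$ and squared speed $(BY+\kappa B)/ZB^2=1$. The other has zero speed, like the mode found in \cite{DH}. It is the density mode of Dirac's charged dust, which the next subsection treats nonlinearly.

The zero speed can also be lifted. Soften the constraint by adding $-\eta\ell^2\varphi^2/4$ to \eqref{action}, with $\eta>0$, and write $A_0=q\varphi$. Constant vacuum solutions now obey
\[
q^2=1+\eta\ell,\quad q\ell=\kappa B,\quad h=2\omega(ZB-\kappa q),\quad 3h^2=(2\omega+3)B^2+2\omega m^2-\omega\eta\ell^2 .
\]
Since $B_\infty$ is a simple root of $Q$, the solution \eqref{dS} persists for small $\eta$, with $m_\gamma^2=\ell>\kappa^2/Z$.

The normal component $\varphi(q+\delta q)$ is now an auxiliary field. In \eqref{L2}, $Y$ becomes $ZB-\kappa q$, the electric term becomes $(\dot\psi-\varphi q\alpha-\varphi\,\delta q)^2$, and $L$ gains the term $a^3\varphi^2[(\ell/2+q^2/\eta)\delta q^2+\kappa B\alpha\,\delta q]$. The form in $(\alpha,\delta q)$ is positive definite, so the kinetic matrix stays positive for all $k$ after $\delta q$ is eliminated. With $\xi=\zeta/h$ and $\chi=\psi/\varphi-q\xi$, the kinetic and gradient forms at large $k$ are
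\[
ZB^2\dot\xi^2+2\kappa B\dot\xi\dot\chi+\Big(\ell+\frac{2q^2}{\eta}\Big)\dot\chi^2,\qquad ZB^2\xi^2+2\kappa B\xi\chi+\ell\chi^2 .
\]
The squared speeds are $1$ and
\begin{equation}
c_s^2=\frac{\eta(\ell-\kappa^2/Z)}{\eta(\ell-\kappa^2/Z)+2q^2}\in(0,1).
\end{equation}
All modes then propagate, and none is superluminal. We now return to $\eta=0$.

\subsection{Nonlinear Stability of the Vacuum Solution}

We set $S_M=0$ and take a torus as the spatial section. Initial data consist of the metric, the extrinsic curvature, $\varphi$ and its normal derivative, $A_i$, and the electric field. They satisfy the Einstein constraints, and the Gauss law determines $\ell$. We write $\|\cdot\|_j$ for the Sobolev norm $H^j$ and prove the following.

\emph{There are $N$, $\nu>0$ and $\epsilon_0>0$ with this property. Smooth data at a distance $\epsilon\le\epsilon_0$ in $H^{N+2}$ from the data of \eqref{dS} have a smooth development that is future causally geodesically complete. Let $t$ be proper time along the flow of $A^\mu$. The expansion rate of this flow, $\dot\varphi/\varphi$ and $\ell$ converge uniformly to $H_\infty$, $B_\infty$ and $\kappa B_\infty$. The shear and the orthonormal components of $F/\varphi$ converge uniformly to zero. All deviations are $O(\epsilon e^{-\nu t})$.}

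\paragraph{Charged dust form.} With respect to $\tilde g=\varphi^2g$ the vector $A$ has unit norm. Define
\[
w=\frac{d\varphi}{\varphi}-\frac{\kappa A}{Z\varphi},\qquad n=\frac{\ell-\kappa^2/Z}{\varphi^2},\qquad \bar m^2=m^2+\frac{\kappa^2}{Z}.
\]
The Lagrangian becomes
\[
-\frac{\tilde R}{8\omega}-\frac14F^2+\frac Z2w^2+\frac n2(A^2-1)-\frac{\bar m^2}{2\varphi^2}.
\]
With all operations referring to $\tilde g$, the field equations are
\begin{gather}
\frac{\tilde G_{\mu\nu}}{4\omega}=T^{em}_{\mu\nu}+Zw_\mu w_\nu+nA_\mu A_\nu-\frac12\tilde g_{\mu\nu}\Big(Zw^2-\frac{\bar m^2}{\varphi^2}\Big),\label{E1}\\
\nabla^\nu F_{\nu\mu}=\frac{\kappa}{\varphi}w_\mu-nA_\mu,\qquad Z\nabla\cdot w=\frac{\bar m^2}{\varphi^2}+\frac\kappa\varphi A\cdot w .\label{E2}
\end{gather}
The definition of $w$, the unit norm of $A$ and the divergence of Maxwell's equation imply
\begin{gather}
dw=\frac{\kappa}{Z\varphi}(w\wedge A-F),\label{E3}\\
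A^\nu\nabla_\nu A_\mu=A^\nu F_{\nu\mu},\qquad \nabla\cdot(nA)=\frac\kappa\varphi\Big(\frac{\bar m^2}{Z\varphi^2}-w^2\Big).\label{E4}
\end{gather}
Thus $n$ is the density of a charged dust with velocity $A$. For $\kappa=0$ the Gauss law makes its total charge vanish, so $n$ is negative somewhere unless it is identically zero. For $\kappa>0$ the background has $\varphi^2n=\kappa Y/Z>0$. The proof below does not use the sign of $n$.

\paragraph{Local existence.} We use Leray's theorem, as in the classical treatment of dust \cite{CB}. It concerns quasilinear systems with a diagonal principal part, made of strictly hyperbolic operators of orders $m_I-n_I$ with a common spacelike initial surface. Apart from this principal part, equation $I$ may contain unknown $J$ only up to order $m_J-n_I-1$. Smooth compatible data then have a unique smooth local solution.

Write $F=dV$ with an independent potential $V$, equal to $A$ initially. Use harmonic coordinates and the gauge $\tilde g^{\mu\nu}\partial_\mu V_\nu=0$. Eqs.~\eqref{E1} and \eqref{E2} become wave equations for $(\tilde g,V,\varphi)$. Their sources contain first derivatives of these fields, together with $A$, $n$ and $\nabla\cdot A$. Apply $A^\mu\partial_\mu$ to the wave equations, and eliminate $A^\mu\partial_\mu n$ and $A^\mu\partial_\mu(\nabla\cdot A)$ using \eqref{E4} and the divergence of its first equation. The resulting third order operator is strictly hyperbolic because $A$ is timelike. Together with \eqref{E4} we have a Leray system, with $(m_I,n_I)=(3,0)$ for $(\tilde g,V,\varphi)$, $(2,1)$ for $A$ and $(1,0)$ for $n$.

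The second order equations hold for all times if they hold initially. Eq.~\eqref{E4} preserves $A^2=1$. The closed form $dA-F$ then has zero contraction with $A$, so it is Lie transported and remains zero. The current in \eqref{E2} is conserved, so the gauge condition on $V$ obeys a homogeneous wave equation. Its data vanish by the Gauss law. The stress tensor is then conserved, and the harmonic condition propagates in the usual way.

\paragraph{Comoving frame.} Complete $\tilde e_0=A$ to a Fermi transported orthonormal frame of $\tilde g$. The vectors $e_\alpha=\varphi\tilde e_\alpha$ are orthonormal for $g$. Choose coordinates with
\[
e_0=\partial_t,\qquad e_a=\tau_a\partial_t+b_a^i\partial_i,\qquad b_a^i=a_0^{-1}e^{-H_\infty t}(\delta_a^i+f_a^i),
\]
where $a_0$ is the initial scale factor of the background.

Assign weight one to $1/\varphi$, $\tilde e_\alpha$, $w$, $F$ and the connection, and weight two to $n$ and the curvature. Eqs.~\eqref{E1}--\eqref{E4} are homogeneous in this weight. From now on we multiply every frame component of weight $j$ by $\varphi^j$, keeping its name. Since $e_\alpha\ln\varphi=w_\alpha+\kappa\delta^0_\alpha/Z$, the equations become polynomial and autonomous. The background is a constant solution.

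Let $\chi_{ab}$ be the expansion tensor of $A$ including its vorticity, with trace $3h$ and shear $\sigma_{ab}$. Put $y=w_0$, $B=y+\kappa/Z$, $H=h-B$ and $E_a=F_{0a}$. Since $F=dA$, the acceleration and vorticity are given by $E_a$ and $F_{ab}/2$. The rest of the connection consists of the spatial commutation coefficients $C^c_{ab}$ of the $\tilde e_a$. The frame evolves by
\begin{equation}
[e_0,e_a]=-(E_a+w_a)e_0-(\chi_a{}^b-B\delta_a^b)e_b .
\label{comm}
\end{equation}

\paragraph{Damping.} Let $U$ be the deviation of $(h,y,n,\sigma_{ab},F_{ab},E_a,w_a,C^c_{ab},\tau_a)$ from the background. We use the Raychaudhuri, shear and Jacobi equations of the frame formalism \cite{vEU}, together with \eqref{E2}--\eqref{comm} and $dF=0$. The sign $\simeq$ means that we omit terms linear in $e_aU$ with constant coefficients, and polynomial terms at least quadratic in $U$. The scalars obey
\begin{align*}
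\dot h&\simeq Bh-h^2-\tfrac{4\omega}{3}\big(Zy^2+\tfrac12n-\tfrac12\bar m^2\big),\\
\dot y&\simeq(B-3h)y+(\bar m^2+\kappa y)/Z,\\
\dot n&\simeq(2B-3h)n+\kappa(\bar m^2/Z-y^2).
\end{align*}
Along this ordinary differential system, $n-\kappa y$ has logarithmic derivative $-(3H+B)$, and $h^2-\frac{4\omega}{3}(\frac12Zy^2+n+\frac12\bar m^2)$ has logarithmic derivative $-2H$. Both vanish on the background, with independent differentials, so these are two eigenvalues of the linearization. The trace is $5B-8h$, so the third is $-(3H+2B)$. The other components obey
\begin{gather*}
\dot\sigma_{ab}\simeq-(3H+2B)\sigma_{ab},\qquad \dot F_{ab}\simeq-(2H+B)F_{ab},\\
\dot E_a\simeq-(2H+B)E_a+\kappa w_a,\qquad \dot w_a\simeq-(H+B)w_a-BE_a,\\
\dot C^c_{ab}\simeq-HC^c_{ab}+(\text{terms linear in }E,w),\qquad \dot\tau_a\simeq-H\tau_a-E_a-w_a .
\end{gather*}
The $(E,w)$ block has negative trace and positive determinant $(2H+B)(H+B)+\kappa B$. The full matrix $K$ of the linearization is block triangular, so all its eigenvalues have negative real part. Choose an inner product and $\nu>0$ with $\langle U,KU\rangle\le-4\nu|U|^2$.

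The time derivatives hidden in $e_aU$ are multiplied by $\tau_a$, so we can solve for $\dot U$. While $|U|,|f|\le\delta$ with $\delta$ small, this gives
\begin{equation}
\frac{d}{dt}\|U\|_0\le-3\nu\|U\|_0+Ce^{-H_\infty t}\|U\|_1 .
\label{low}
\end{equation}

\paragraph{Top order estimate.} Estimate \eqref{low} loses one derivative. To recover it we enlarge the system, following \cite{friedrich,PVK}. Let $W$ consist of $U$ and the deviations of $\nabla F$, $\nabla w$ and the Weyl tensor. Its components evolve as follows.

(i) For each $\lambda$, the form $\nabla_\lambda F$ obeys the differentiated Maxwell evolution equations. These use only the components of the current orthogonal to $A$. Hence $\nabla_\lambda(nA_\mu)$ contributes only $n\nabla_\lambda A_\mu$, and commuting derivatives gives only curvature terms.

(ii) For each $\lambda$, differentiating \eqref{E2} and \eqref{E3} gives equations for $\nabla_\lambda w$. Their principal parts are $e_0(\nabla_\lambda w_0)-\sum_ae_a(\nabla_\lambda w_a)$ and $e_0(\nabla_\lambda w_a)-e_a(\nabla_\lambda w_0)$.

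(iii) The electric and magnetic parts of the Weyl tensor obey the symmetric hyperbolic Bianchi evolution equations \cite{friedrich}. These equations are symmetric trace-free spatial tensors. Derivatives of $n$ could enter only linearly, with coefficients built from $\tilde g$ and $A$. Rotation covariance excludes such terms, since $e_0n$ is a scalar and $e_an$ is a vector.

(iv) The time derivative of every component of $U$ is a polynomial in $W$. For $F$ and $w$ this is the definition of $\nabla_0$. For $n$ and $\tau$ it follows from \eqref{E4} and \eqref{comm}. For the connection it follows from the definition of $\tilde R_{\alpha\beta0a}$, because the derivative of the acceleration is given by $\nabla F$.

Every solution therefore satisfies
\[
(1+\Sigma^a\tau_a)\dot W+\Sigma^ab_a^i\partial_iW=P(W),
\]
where the $\Sigma^a$ are constant symmetric matrices and $P$ is a polynomial with $P(0)=0$. By \eqref{comm}, $\dot f$ is a linear function of $U$ multiplied by $1+f$.

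Suppose that $W$, $f$ and their first spatial derivatives are bounded by $\delta$. In the standard $H^N$ energy estimate, the linear terms contribute a growth rate that does not depend on $N$. By the Moser inequalities, commutators and nonlinear terms add at most $C_N\delta$. Taking $\delta\le1/C_N$ we obtain
\begin{equation}
\|W\|_N+\|f\|_N\le C\epsilon\,e^{C_1t},
\label{top}
\end{equation}
with $C_1$ independent of $N$.

\paragraph{Closing the estimates.} We combine \eqref{low} and \eqref{top} by interpolation, a device used near singularities in \cite{RS}. Fix $N$ so that
\[
NH_\infty\ge2(C_1+2\nu),\qquad N\nu\ge4(C_1+2\nu).
\]
For $\mu\ge1$ we have $\|U\|_1\le\mu\|U\|_0+\mu^{1-N}\|U\|_N$. With $\mu=e^{H_\infty t/2}$, Eq.~\eqref{low} becomes
\[
\frac{d}{dt}\|U\|_0\le\big(-3\nu+Ce^{-H_\infty t/2}\big)\|U\|_0+C\epsilon e^{-2\nu t}.
\]
Hence $\|U\|_0\le C\epsilon e^{-2\nu t}$, and
\[
\|U\|_4\le\|U\|_0^{1-4/N}\|U\|_N^{4/N}\le C\epsilon e^{-\nu t}.
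\]
Integrating the equation for $f$ gives $\|f\|_4\le C\epsilon$. The additional components of $W$ are polynomials in $U$ and its first frame derivatives, and they vanish on the background. Thus $\|W\|_3\le C\epsilon e^{-\nu t}$.

By Sobolev embedding, for small $\epsilon$ the assumed bound $\delta$ improves to $\delta/2$. All higher norms stay finite on bounded time intervals, by the same energy estimate. The slices remain spacelike because $\tau$ is small, and the frame remains nondegenerate because $f$ is small. Local existence therefore continues the solution for all $t\ge0$, with the stated decay.

Finally, let $\mathcal E$ be the energy of a causal geodesic of $g$, measured by $e_0$. Since $H_\infty>0$, the geodesic equation gives $d\mathcal E/dt\le C\epsilon e^{-\nu t}\mathcal E$. So $\mathcal E$ is bounded. The rate of change of $t$ with affine parameter lies between $\mathcal E/2$ and $2\mathcal E$, so the affine parameter diverges as $t\to\infty$. This completes the proof.

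\section{Conclusion}

The electric potential can supply the Planck mass while a physical photon mass drives the acceleration. For this the potential must change with time, and the action needs the term $A^\mu\nabla_\mu\varphi$. The photon mass is then $m_\gamma^2=\kappa\dot A_0/A_0$. It obeys the sharp bound \eqref{bound}, which is saturated when there is no bare mass. The same term makes the density of the accompanying charged dust and the energy of vacuum perturbations positive. The de Sitter solution attracts every expanding flat universe with matter and radiation, and it is stable under all small smooth inhomogeneous perturbations of the metric and the vector field.

Some questions remain open. The nonlinear theorem is proved for the exact constraint and without ordinary matter, whereas strictly positive speeds for all modes require the softened constraint. Large inhomogeneities can form caustics, as they do for any dust, so the behaviour inside bound systems needs a separate study. Our analysis is classical, and it does not determine the cutoff of the effective theory or explain the smallness of $\kappa$.

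\end{document}
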